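\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The Random Double Auction via Posted Prices:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{zhang2022} found the dominant-strategy mechanism that maximizes an intermediary's worst-case profit when only the expected values of a buyer and a seller are known. It is a \textit{random double auction} in the symmetric case and a \textit{logarithmic trading mechanism} otherwise. I give one short proof for both cases. Each mechanism is a lottery over pairs of posted prices, with a profit equal to the positive part of an affine function. Under the worst-case distribution, all pairs of posted prices in the support earn the same profit, and this alone bounds the profit of every mechanism, because a measure is determined by its distribution function. The proof uses no virtual-value formula, integral equation or linear programming duality. It also shows that the parameters of the solution are unique.
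\end{abstract}

\section{Introduction}\label{s1}
A dealer who stands between a buyer and a seller may have a fair idea of what each thinks an asset is worth on average, and know nothing more. How much profit can she secure, whatever the joint distribution of the two values?

\citet{zhang2022} answers this question for dominant-strategy incentive compatible (DSIC) and ex-post individually rational (EPIR) mechanisms, by exhibiting an optimal mechanism and a worst-case distribution that form a saddle point. His argument writes profit in terms of weighted virtual values. It makes these vanish through two differential equations and a partial integral equation, and it treats nature's problem by duality. In the asymmetric case, it also needs four monotonicity claims about logarithmic expressions, and the implicit function theorem, to show that the parameters exist.

I prove both of his main theorems by looking only at \textit{double posted prices}, in which the intermediary names one price to each trader and trade occurs if both accept. There are three ideas.

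\medskip\noindent
\textbf{Step 1}: \textit{equal profit}. Under the worst-case distribution, every double posted price in the support earns the same amount $\alpha$. The trading regions of these mechanisms are rectangles, and rectangles determine a measure. It follows that no mechanism earns more than $\alpha$ (Proposition \ref{p1}).

\medskip\noindent
\textbf{Step 2}: \textit{a lottery over prices}. Draw the pair of prices from a line segment, with density inversely proportional to the margin between them. The margin cancels, so profit is proportional to the length of the part of the segment that both traders accept. This length is the positive part of an affine function of the values (Lemma \ref{l1}). Zhang's two mechanisms are both instances of this lottery.

\medskip\noindent
\textbf{Step 3}: \textit{one unknown}. The two expectation constraints share a single auxiliary number. They therefore reduce to finding the zero of a decreasing function on an interval (Lemmas \ref{l2} and \ref{l3}).

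\medskip
Section \ref{s2} sets out the model and Section \ref{s3} states the tools. Section \ref{s4} states the theorems, Section \ref{s5} gives an extension, and Section \ref{s6} concludes. The Appendix contains the proofs, which use no result of \citet{zhang2022}.

\subsection{Related Literature}
The theorems, the two mechanisms, the triangular distributions and the saddle point approach are due to \citet{zhang2022}. So is the observation that profit is affine on the trading region, and double posted prices appear in his analysis of deterministic mechanisms. Identity \eqref{id} below is his zero-weighted-virtual-value condition, written for measures. My contribution is to obtain that identity from posted prices, to represent both mechanisms as one lottery, and to reduce the expectation constraints to one equation. My comparisons are with the April 2022 draft; I have not examined later revisions. \citet{zhang2021} applies the virtual-value and duality method to public goods.

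Pairing a random price with an equal-revenue distribution is a familiar device with one buyer. See \citet{bergemann2008} for regret and \citet{carrasco2018} for a known expectation. \citet{bachrach2026} use a related pairing in auctions. The lottery and the distribution here are the two-sided counterparts. Random posted prices in bilateral trade go back to \citet{hagerty1987}, where budget balance makes the two prices equal.

Proposition \ref{p1} starts from the bound on information rents in \citet{myerson1981}. It is a two-dimensional version of the insight of \citet{bulow1989} that virtual values are marginal revenues. With one buyer, every mechanism is essentially a mixture of posted prices, so equal revenue gives the upper bound at once. With two traders, the extreme monotone trading rules are indicators of arbitrary monotone sets \citep{yang2025}, which need not be rectangles. This is why the proposition needs a proof.

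\section{Preliminaries}\label{s2}
A seller owns an asset that a buyer may want. Their private values form a profile $v=(v_B,v_S)\in V=[0,1]^2$. The intermediary knows the expectations $M_B$ and $M_S$. As in Zhang's theorems, $0<M_S<M_B<1$. A distribution $\pi$ on $V$ is \textit{feasible} if it has these expectations.

A mechanism $\mathcal M=(q,t_B,t_S)$ consists of Borel functions of the reported profile: a probability of trade $q\in[0,1]$, an expected payment $t_B$ by the buyer, and an expected transfer $t_S$ to the seller. The traders' \textit{rents} are
\[
u_B=v_Bq-t_B,\qquad u_S=t_S-v_Sq .
\]
The mechanism is EPIR if $u_B,u_S\ge0$ on $V$. It is DSIC if, for all $v\in V$ and $x,y\in[0,1]$,
\begin{equation}\tag{DSIC}\label{dsic}
\begin{aligned}
u_B(v)&\ge u_B(x,v_S)+(v_B-x)\,q(x,v_S),\\
u_S(v)&\ge u_S(v_B,y)+(y-v_S)\,q(v_B,y).
\end{aligned}
\end{equation}
The right-hand sides are the payoffs from reporting $x$ and $y$. Let $\mathcal D$ be the set of DSIC and EPIR mechanisms. Ex-post profit is
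\[
t=t_B-t_S=(v_B-v_S)q-u_B-u_S\le1,
\]
and expected profit is $U(\mathcal M,\pi)=\E_\pi[t]$. The \textit{profit guarantee} of $\mathcal M$ is the infimum of $U(\mathcal M,\pi)$ over feasible $\pi$. A \textit{maxmin trading mechanism} has the largest guarantee in $\mathcal D$.

\section{Preparations for Main Results}\label{s3}
\subsection{Saddle Point}
The goal is to find $\mathcal M^*\in\mathcal D$, a feasible $\pi^*$ and a number $\alpha$ such that
\begin{equation}\tag{SP}\label{sp}
U(\mathcal M,\pi^*)\le\alpha\le U(\mathcal M^*,\pi)
\qquad\text{for all $\mathcal M\in\mathcal D$ and all feasible $\pi$.}
\end{equation}
Then $(\mathcal M^*,\pi^*)$ is a saddle point, and $\mathcal M^*$ is a maxmin trading mechanism with guarantee $\alpha$. Such a $\pi^*$ is called a \textit{worst-case value distribution}.

The construction has two parameters $(r_1,r_2)\in(0,1)^2$. Put $\alpha=r_1(1-r_2)$. The segment from $(r_1,0)$ to $(1,r_2)$ consists of the price pairs
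\[
x_\theta=r_1+(1-r_1)\theta,\qquad y_\theta=r_2\theta,\qquad \theta\in[0,1],
\]
whose margin is
\[
g(\theta)=x_\theta-y_\theta=r_1(1-\theta)+(1-r_2)\theta>0 .
\]
The buyer accepts $x_\theta$ when $\theta\le\beta$, and the seller accepts $y_\theta$ when $\theta\ge\sigma$, where
\[
\beta=\frac{v_B-r_1}{1-r_1}\le1,\qquad \sigma=\frac{v_S}{r_2}\ge0 .
\]
Let $T=\{v\in V:\sigma<\beta\}$. This is the triangle with vertices $(r_1,0)$, $(1,r_2)$ and $(1,0)$, without the segment. Note that $v_B>v_S$ on $T$.

\subsection{Equal Profit}
The \textit{double posted price} $(x,y)$ trades exactly on the rectangle
\[
Q(x,y)=[x,1]\times[0,y].
\]
Upon trade, the buyer pays $x$ and the seller receives $y$; otherwise no money moves. This mechanism is in $\mathcal D$, and its expected profit is $(x-y)\,\pi(Q(x,y))$.

\begin{proposition}[Equal Profit]\label{p1}
Suppose that $\pi(T)=1$ and that every double posted price $(x,y)\in T$ earns $\alpha$ under $\pi$. Then $U(\mathcal M,\pi)\le\alpha$ for every $\mathcal M\in\mathcal D$.
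\end{proposition}

For intuition, take a trading region shaped like a staircase with $k$ steps. Its indicator is a sum of $k$ rectangles minus $k-1$ overlaps, which are also rectangles. Profit under threshold payments is linear in the trading rule, so the staircase earns $k\alpha-(k-1)\alpha=\alpha$. The proof handles all trading rules at once, with no approximation by staircases.

\subsection{Posted-Price Lottery}
Let $L=\int_0^1d\theta/g(\theta)$. The \textit{posted-price lottery} $\mathcal M^*$ draws $\theta\in[0,1]$ with density $1/(Lg(\theta))$ and runs the double posted price $(x_\theta,y_\theta)$.

\begin{lemma}\label{l1}
The lottery $\mathcal M^*$ is in $\mathcal D$, and its ex-post profit is $\max\{\beta-\sigma,0\}/L$.
\end{lemma}

\subsection{Triangular Distribution}
Zhang's \textit{triangular value distribution} $\pi^*$ is the measure on $T$ that has
\begin{itemize}
\item density $2\alpha/(v_B-v_S)^3$ in the interior of $T$;
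\item one-dimensional density $\alpha/(v_B-v_S)^2$ on the edges $v_B=1$ and $v_S=0$;
\item an atom of size $\alpha$ at $(1,0)$.
\end{itemize}
Both of its expectations can be expressed through the number
\begin{equation}\label{m}
m=m(r_1,r_2)=\int_0^1\frac{r_1(1-\theta)}{r_1(1-\theta)+(1-r_2)\theta}\,d\theta\in(0,1).
\end{equation}

\begin{lemma}\label{l2}
The measure $\pi^*$ is a probability distribution, under which every double posted price in the closure of $T$ earns $\alpha$. It is feasible if and only if
\begin{equation}\tag{KE}\label{ke}
1-M_B=(1-r_1)^2(1-m),\qquad M_S=r_2^2\,m .
\end{equation}
\end{lemma}

\begin{lemma}\label{l3}
The system \eqref{ke} has exactly one solution $(r_1,r_2)\in(0,1)^2$. It satisfies $r_1+r_2=1$ if and only if $M_B+M_S=1$, and in that case $r_1=1-\sqrt{1-(M_B-M_S)}$.
\end{lemma}

\section{Main Results}\label{s4}
From now on $(r_1,r_2)$ is the solution of \eqref{ke}. The next two statements are Theorems 1 and 2 of \citet{zhang2022}. They are separated only because the lottery has a different closed form in each case.

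\subsection{Symmetric Case: $M_B+M_S=1$}
Here $r_1=1-r_2=r$, where $r=1-\sqrt{1-(M_B-M_S)}$. The \textit{random double auction} draws a spread uniformly from $[r,1]$ and trades when the reported difference $v_B-v_S$ exceeds it. Trade is at the price $(v_B+v_S)/2$, and each trader also pays a fee of $r/2$. Thus, on $T=\{v\in V:v_B-v_S>r\}$,
\begin{equation}\label{rda}
q=\frac{v_B-v_S-r}{1-r},\qquad t_B=\frac{v_B+v_S+r}{2}\,q,\qquad t_S=\frac{v_B+v_S-r}{2}\,q,
\end{equation}
and all three functions vanish outside $T$.

\begin{theorem}\label{t1}
If $M_B+M_S=1$, the random double auction and $\pi^*$ form a saddle point. The auction is therefore a maxmin trading mechanism, and it guarantees exactly $\big(1-\sqrt{1-(M_B-M_S)}\big)^2$.
\end{theorem}

\subsection{Asymmetric Case: $M_B+M_S\ne1$}
Here $\kappa=1-r_1-r_2$ and $\ell=\ln\frac{1-r_2}{r_1}$ are nonzero. In the present notation, the \textit{logarithmic trading mechanism} is given on $T$ by
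\begin{equation}\label{log}
q=\frac1\ell\ln\frac{g(\beta)}{g(\sigma)},\qquad
t_B=\frac{(1-r_1)(\beta-\sigma)}{\ell}-\frac{r_1r_2}{\kappa}\,q,\qquad
t_S=\frac{r_2(\beta-\sigma)}{\ell}-\frac{r_1r_2}{\kappa}\,q,
\end{equation}
and vanishes outside $T$. Zhang's formulas are recovered by substituting $g(\beta)=(\kappa v_B+r_1r_2)/(1-r_1)$ and $g(\sigma)=\kappa v_S/r_2+r_1$. His two equations for $(r_1,r_2)$ say that $\pi^*$ is feasible, so they are equivalent to \eqref{ke}.

\begin{theorem}\label{t2}
If $M_B+M_S\ne1$, the logarithmic trading mechanism and $\pi^*$ form a saddle point. That mechanism is therefore a maxmin trading mechanism, and it guarantees exactly $r_1(1-r_2)$.
\end{theorem}

\section{Extension and Discussion}\label{s5}
Zhang's Theorem 4 shows that the intermediary gains nothing from being allowed to keep the asset. This also follows from the present proof. Let the buyer obtain the asset with probability $q$, and let the seller give it up with probability $q'\ge q$. The seller's rent $u_S=t_S-v_Sq'$ is then at least $\int_{v_S}^1q'(v_B,y)\,dy\ge\int_{v_S}^1q(v_B,y)\,dy$, and
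\[
t=v_Bq-v_Sq'-u_B-u_S\le(v_B-v_S)q-u_B-u_S .
\]
So inequality \eqref{rent} in the proof of Proposition \ref{p1} still holds. The rest of that proof uses only $0\le q\le1$, and hence \eqref{sp} holds for this larger class of mechanisms.

\section{Concluding Remarks}\label{s6}
Both halves of the saddle point come from double posted prices. The intermediary randomizes over them to make her profit affine on the triangle, and nature equalizes what they earn. The upper bound does not use the form of the density, and it treats the interior, the edges and the atom together. It may therefore help in other problems where the worst-case distribution has singular parts.

\appendix
\section{Proofs for Section \ref{s3}}
\subsection{Proof of Proposition \ref{p1}}
For a bounded Borel function $f$ on $V$, write
\[
Rf(v)=\int_0^{v_B}f(x,v_S)\,dx+\int_{v_S}^1f(v_B,y)\,dy .
\]
By \eqref{dsic}, $u_B$ is convex in $v_B$ with subgradient $q$, and $u_S$ is convex in $v_S$ with subgradient $-q$. Integrating these subgradients gives $u_B(v)+u_S(v)=u_B(0,v_S)+u_S(v_B,1)+Rq(v)$. Hence, by EPIR,
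\begin{equation}\label{rent}
t\le(v_B-v_S)\,q-Rq .
\end{equation}

Define two finite nonnegative measures on the Borel sets $A\subseteq T$, one for surplus and one for rent:
\[
\gamma(A)=\E_\pi[(v_B-v_S)\one_A],\qquad \rho(A)=\E_\pi[R\one_A].
\]
If $(x,y)\in T$, then $Q=Q(x,y)$ lies in $T$, and $R\one_Q=[(v_B-x)+(y-v_S)]\one_Q$. Therefore
\[
\gamma(Q)-\rho(Q)=(x-y)\,\pi(Q)=\alpha=\alpha\,\delta(Q),
\]
where $\delta$ is the unit mass at $(1,0)$.

A finite Borel measure on a rectangle $Q(x_0,y_0)$ is determined by its distribution function, that is, by its values on the sets $Q(x,y)$ with $(x,y)\in Q(x_0,y_0)$ \citep[Theorem 10.3]{billingsley1995}. The rectangles with rational corner $(x_0,y_0)\in T$ form a countable cover of $T$. Consequently
\begin{equation}\label{id}
\gamma=\rho+\alpha\,\delta\qquad\text{on }T .
\end{equation}
Now take expectations in \eqref{rent}, using $\pi(T)=1$ and $Rq\ge R(q\one_T)$:
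\[
U(\mathcal M,\pi)\le\int_Tq\,d\gamma-\int_Tq\,d\rho=\alpha\,q(1,0)\le\alpha .\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{l1}}
The DSIC and EPIR constraints are linear, so mixtures of double posted prices satisfy them. Trade occurs exactly when $\sigma\le\theta\le\beta$. Profit is thus zero outside $T$, and on $T$ it is
\[
\int_\sigma^\beta g(\theta)\,\frac{d\theta}{Lg(\theta)}=\frac{\beta-\sigma}{L}.\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{l2}}
Let $(x,y)$ be in the closure of $T$. The part of $Q(x,y)$ on the edge $v_S=0$ has mass $\int_x^1\alpha b^{-2}\,db+\alpha=\alpha/x$. Its row at height $s\in(0,y]$ contributes the density
\begin{equation}\label{row}
\int_x^1\frac{2\alpha}{(b-s)^3}\,db+\frac{\alpha}{(1-s)^2}=\frac{\alpha}{(x-s)^2}.
\end{equation}
Hence $\pi^*(Q(x,y))=\alpha/x+\int_0^y\alpha(x-s)^{-2}\,ds=\alpha/(x-y)$, which is the equal-profit property.

In particular, $v_S$ has an atom of size $\alpha/r_1=1-r_2$ at $0$. By \eqref{row}, it has density $w(\theta)=\alpha/g(\theta)^2$ at $y_\theta$ for $0<\theta<1$. The same computation along a column shows that $v_B$ has density $w(\theta)$ at $x_\theta$, with its remaining mass at $1$.

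Let $h(\theta)=r_1(1-\theta)/g(\theta)$ be the integrand in \eqref{m}. Then $h'=-w$, $h(0)=1$ and $h(1)=0$. So $\int_0^1w\,d\theta=1$ and, by parts, $\int_0^1\theta w\,d\theta=m$. Since $dy_\theta=r_2\,d\theta$ and $dx_\theta=(1-r_1)\,d\theta$, the total mass is $(1-r_2)+r_2=1$, and
\begin{align*}
\E_{\pi^*}[v_S]&=r_2\int_0^1y_\theta\,w\,d\theta=r_2^2\,m,\\
\E_{\pi^*}[1-v_B]&=(1-r_1)\int_0^1(1-x_\theta)\,w\,d\theta=(1-r_1)^2(1-m).\tag*{\qed}
\end{align*}

\subsection{Proof of Lemma \ref{l3}}
For $z\in[M_S,M_B]$, put
\[
r_1(z)=1-\sqrt{\frac{1-M_B}{1-z}},\qquad r_2(z)=\sqrt{\frac{M_S}{z}} .
\]
The solutions of \eqref{ke} in $(0,1)^2$ are exactly the pairs $(r_1(z),r_2(z))$ with $z\in(M_S,M_B)$ and $m(r_1(z),r_2(z))=z$.

Both $r_1(z)$ and $r_2(z)$ decrease in $z$, and $r_1(z)$ and $1-r_2(z)$ never vanish together. For $0<\theta<1$, the integrand in \eqref{m} lies in $[0,1]$ and is continuous and nondecreasing in $(r_1,r_2)$. Thus $m(r_1(z),r_2(z))-z$ is continuous and strictly decreasing on $[M_S,M_B]$. At $z=M_S$ it is positive, because $r_2=1$ and so $m=1$. At $z=M_B$ it is negative, because $r_1=0$ and so $m=0$. It therefore has exactly one zero.

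Finally, if $r_1+r_2=1$, then $m=1/2$ and \eqref{ke} reads $1-M_B=M_S=r_2^2/2$. This forces $M_B+M_S=1$. Conversely, if $M_B+M_S=1$, then $r_2=1-r_1=\sqrt{2M_S}=\sqrt{1-(M_B-M_S)}$ is the solution.\qed

\section{Proofs for Section \ref{s4}}
\subsection{Proof of Theorems \ref{t1} and \ref{t2}}
\textit{Step 1: $(\mathcal M^*,\pi^*)$ satisfies \eqref{sp}.} By Lemmas \ref{l2} and \ref{l3}, $\pi^*$ is feasible. Lemma \ref{l2} and Proposition \ref{p1} give $U(\mathcal M,\pi^*)\le\alpha$ for every $\mathcal M\in\mathcal D$. Each price pair in the lottery earns $\alpha$ under $\pi^*$, so $U(\mathcal M^*,\pi^*)=\alpha$. The function $\beta-\sigma$ is affine in $v$ and positive on $T$. By Lemma \ref{l1}, every feasible $\pi$ therefore satisfies
\[
U(\mathcal M^*,\pi)\ge\frac{\E_\pi[\beta-\sigma]}{L}=\frac{\E_{\pi^*}[\beta-\sigma]}{L}=U(\mathcal M^*,\pi^*)=\alpha .
\]

\medskip\noindent
\textit{Step 2: $\mathcal M^*$ is the stated mechanism.} The lottery has $q=t_B=t_S=0$ outside $T$. On $T$,
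\[
(q,t_B,t_S)=\int_\sigma^\beta(1,x_\theta,y_\theta)\,\frac{d\theta}{Lg(\theta)} .
\]
In the symmetric case $g\equiv r$, so $\theta$ is uniform and $q=\beta-\sigma$. Given trade, $y_\theta$ is uniform on $[v_S,v_B-r]$ and $x_\theta=y_\theta+r$. This gives \eqref{rda}, and $\alpha=r^2$.

In the asymmetric case $g(\theta)=r_1+\kappa\theta$ and $L=\ell/\kappa$. Also $\kappa x_\theta=(1-r_1)g(\theta)-r_1r_2$ and $\kappa y_\theta=r_2g(\theta)-r_1r_2$. Substituting these into the integral gives \eqref{log}.\qed

\end{document}
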